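# Spaces of matrices with at most $k$ eigenvalues over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n$, all $k$ and every field $F$, we determine the greatest dimension of a linear space of $n\times n$ matrices over $F$ whose members have at most $k$ distinct eigenvalues in $F$. We do the same for nonzero eigenvalues. This extends de Seguins Pazzis's theorems for $k\le2$ and the Omladič–Šivic bound for algebraically closed fields of characteristic $0$. The answer is the Loewy–Radwan number $\binom n2+\binom k2+1$, apart from an explicit list of exceptions. We also prove two dimension bounds over $\mathbb F_2$ conjectured by de Seguins Pazzis, and classify their equality cases.

## 1. Introduction

Let $F$ be a field, and put $q=|F|$, with $q=\infty$ if $F$ is infinite. Let $L$ be either $F$ or its algebraic closure $\bar F$. Eigenvalues and roots are counted without multiplicity.

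Let $D_L(n,k)$ be the greatest dimension of a linear subspace of $\mathrm M_n(F)$ whose members have at most $k$ eigenvalues in $L$. Define $D^\star_L(n,k)$ in the same way, counting only nonzero eigenvalues. For $L=F$, the first problem is nontrivial exactly when $1\le k<\min(n,q)$, and the second exactly when $0\le k<\min(n,q-1)$.

### Previous results

- $D_L^\star(n,0)=\binom n2$. This is due to Gerstenhaber and Serezhkin [4, 15] for $L=\bar F$, and to Quinlan and de Seguins Pazzis [9, 10] for $L=F$.
- $D_L(n,1)=\binom n2+1$, except that the value is $3$ when $n=\operatorname{char}F=2$ (de Seguins Pazzis [11]).
- If $\operatorname{char}F\ne2$, then $D^\star_L(n,1)=\binom n2+1$, and $D_L(n,2)=\binom n2+2$ for $n\ge3$ (de Seguins Pazzis [12]).
- If $\operatorname{char}F=2$ and $q>2$, then $D^\star_L(n,1)=\binom n2+2$ for $n\ge2$. For $n\ge3$ one has $D_L(n,2)=\binom n2+3$, except that $D_L(4,2)=10$. These are the main theorems of de Seguins Pazzis [13].
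- If $F$ is algebraically closed of characteristic $0$, then $D_F(n,k)=\binom n2+\binom k2+1$ for $1\le k<n$. Loewy and Radwan [7] conjectured this and proved it for $k=2,3,n-1$. Omladič and Šivic [8] proved it in general and classified the extremal spaces.

To my knowledge, no formula for $k\ge3$ was known in positive characteristic, or for $L=F$ over fields such as $\mathbb Q$. It is noted in [13] that the method of [8] does not extend to eigenvalues in the ground field.

For $F=\mathbb F_2$ and $L=\bar F$, Conjectures 1.1 and 1.2 of [13] predict that $D_L^\star(n,1)=\binom{n+1}2$, and that $D_L(n,2)=\binom{n+1}2$ for $n\ge3$. The first conjecture is also the case left open in [14] for spaces of triangularizable matrices.

### New results

Write $\mathrm{NT}_n$, $\mathfrak{sl}_n$ and $\mathrm{Sym}_n$ for the strictly upper triangular, trace-zero and symmetric matrices over $F$. The *joint* $\mathcal A\vee\mathcal B$ consists of the matrices $\begin{pmatrix}A&*\\0&B\end{pmatrix}$ with $A\in\mathcal A$, $B\in\mathcal B$ and an arbitrary upper right block.

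Define a set $E$ of exceptional sizes by the following table, discarding any entry smaller than $2$.

| | $\operatorname{char}F\ne2$ | $\operatorname{char}F=2$ |
|---|---|---|
| $L$ infinite | $\varnothing$ | $\{2\}$ |
| $L=\mathbb F_q$ | $\{q-2\}$ | $\{2,\ q-3,\ q-2\}$ |

**Theorem 1.1.** *Let $q\ge3$ and $1\le k<\min(n,q)$. Then*
$$D_L(n,k)=\binom n2+\binom k2+1+\varepsilon,$$
*where $\varepsilon$ is the largest value among the applicable rows below. Rows 3–8 apply only in characteristic $2$. Rows 6–8 also require $L$ to be finite.*

| Row | Condition | $\varepsilon$ | A space of this dimension |
|---|---|---|---|
| 1 | always | $0$ | $FI+(\mathrm M_{k-1}\vee\mathrm{NT}_{n-k+1})$ |
| 2 | $k\in E$ | $k-1$ | $FI+(\mathfrak{sl}_k\vee\mathrm{NT}_{n-k})$ |
| 3 | $k-1\in E$ and $n\ge k+2$ | $1$ | $FI+(\mathfrak{sl}_{k-1}\vee\mathfrak{sl}_2\vee\mathrm{NT}_{n-k-1})$ |
| 4 | $n=k+1$ | $1$ | $\mathrm M_{k-1}\vee\mathfrak{sl}_2$ |
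| 5 | $n=2k$ and $k\le4$ | $k-\binom{k-1}2$ | $\mathfrak{sl}_2\vee\dots\vee\mathfrak{sl}_2$ |
| 6 | $(k,n)=(q-3,q-2)$ | $2k-1$ | $\mathfrak{sl}_{q-2}$ |
| 7 | $(k,n)=(q-2,q)$ | $k$ | $\mathfrak{sl}_{q-2}\vee\mathfrak{sl}_2$ |
| 8 | $(k,n)=(q-1,q+2)$ | $2$ | $\mathfrak{sl}_{q-2}\vee\mathfrak{sl}_2\vee\mathfrak{sl}_2$ |

Thus, in characteristic other than $2$, the Loewy–Radwan formula holds for eigenvalues in $F$ unless $|F|=k+2$. In that case it fails: for example, $D_{\mathbb F_5}(n,3)=\binom n2+6$ for $n\ge4$.

**Theorem 1.2.** *Let $q\ge3$ and $0\le k<\min(n,q-1)$. Then*
$$D_L^\star(n,k)=\binom n2+\binom{k+1}2+\varepsilon^\star(n,k),$$
*where*
$$\varepsilon^\star(n,k)=\begin{cases}k&\text{if }k+1\in E,\\ 1&\text{if }k+1\notin E,\ k\in E,\ \operatorname{char}F=2\text{ and }n\ge k+2,\\ 0&\text{otherwise.}\end{cases}$$

The main theorems of [13] are the characteristic $2$ cases $k=2$ of Theorem 1.1 and $k=1$ of Theorem 1.2. We do not use them. For $L=F=\mathbb F_2$, the only nontrivial quantities are $D_F(n,1)$ and $D_F^\star(n,0)$, quoted above. So both problems are now solved for $L=F$ over every field.

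Over $\mathbb F_2$, put $K_{2l}=\begin{pmatrix}0&I_l\\I_l&0\end{pmatrix}$ and $\mathcal B_4=\mathrm{Sym}_4K_4$.

**Theorem 1.3.** *Let $\mathcal S$ be a linear subspace of $\mathrm M_n(\mathbb F_2)$.*

*(a) If every member has at most one nonzero eigenvalue in $\bar{\mathbb F}_2$, or equivalently is triangularizable over $\mathbb F_2$, then $\dim\mathcal S\le\binom{n+1}2$. Equality holds exactly when $\mathcal S$ is similar to a joint of copies of $\mathrm M_1$ and $\mathfrak{sl}_2$.*

*(b) If $n\ge3$ and every member has at most two eigenvalues in $\bar{\mathbb F}_2$, then $\dim\mathcal S\le\binom{n+1}2$. Equality holds exactly for the extremal spaces in (a) and, when $n=4$, the spaces similar to $\mathcal B_4$.*

Part (a) proves Conjecture 1.1 of [13] and the classification proposed after it. Part (b) proves the bound in Conjecture 1.2. It also shows that the equality statement of that conjecture has exactly one exception up to similarity.

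We do not classify the extremal spaces in Theorems 1.1 and 1.2.

### Method

We start from de Seguins Pazzis's adapted-vector method [10, 12, 13], which studies the operators with a given one-dimensional image and then passes to a quotient. The main new step is Lemma 2.3. It shows that a vector minimizing the dimension of that space of operators behaves like a generic vector, even over a small field. This gives Theorem 3.1, which replaces the Borel fixed point argument of [2, 8] and works over the ground field. Theorem 1.3 rests on a separate argument with the form $\operatorname{tr}(A[B,C])$.

## 2. Rank-one operators

Let $V$ have dimension $n\ge1$, and let $\mathcal S\subseteq\operatorname{End}(V)$ be a linear subspace. For $\varphi\in V^*$ and $x\in V$, write $\varphi\otimes x$ for the map $v\mapsto\varphi(v)x$. We use the standard formula for characteristic polynomials
$$\chi_{a+\varphi\otimes x}(t)=\chi_a(t)\Big(1-\sum_{j\ge0}\varphi(a^jx)\,t^{-j-1}\Big).\tag{2.1}$$

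For $x\ne0$, put
$$\Phi(x)=\{\varphi\in V^*:\varphi\otimes x\in\mathcal S\},\qquad d(x)=d_{\mathcal S}(x)=\dim\Phi(x).$$
Call $x$ *minimal* if it minimizes $d$ on $V\setminus\{0\}$. Let $\mathcal S/x$ be the space of endomorphisms of $V/Fx$ induced by the members of $\mathcal S$ that leave $Fx$ invariant. Rank–nullity gives
$$\dim\mathcal S\le(n-1)+d(x)+\dim(\mathcal S/x).\tag{2.2}$$

Call $\mathcal S$ *tame* if none of its members has every element of $F$ as an eigenvalue. This is automatic if $F$ is infinite. Tameness passes to subspaces of $\mathcal S$ and to the spaces they induce on quotients of $V$.

**Lemma 2.1.** *Suppose that the nonzero vectors $x$ with $d(x)\ge m$ span $V$, where $m\ge1$. For any $a\in\operatorname{End}(V)$ and $\lambda_1,\dots,\lambda_m\in F$, some member of $a+\mathcal S$ has all the $\lambda_i$ as eigenvalues.*

*Proof.* Choose a basis $e_1,\dots,e_n$ with $d(e_i)\ge m$, and nonzero forms $\varphi_i\in\Phi(e_i)$.

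We first obtain the eigenvalue $\lambda_1$, by a cycle argument of the kind used in [10]. We may assume that $b=a-\lambda_1I$ is invertible. The matrix $M=(\varphi_i(b^{-1}e_j))_{i,j}$ has no zero row. So the directed graph with an arc $i\to j$ whenever $M_{ij}\ne0$ contains a cycle, possibly a loop.

Let $Z$ be the vertex set of a shortest cycle. The only arcs within $Z$ are those of this cycle. Hence
$$\det\Big(b+\sum_{i\in Z}c_i\,\varphi_i\otimes e_i\Big)=\det(b)\Big(1+\gamma\prod_{i\in Z}c_i\Big)$$
for some $\gamma\ne0$, and this vanishes for suitable $c_i\in F$. We obtain $a'\in a+\mathcal S$ and $v\ne0$ with $a'v=\lambda_1v$.

If $m>1$, let $\mathcal T$ be the space induced on $V/Fv$ by $\{u\in\mathcal S:uv=0\}$. It contains $\varphi\otimes\bar e_i$ whenever $\varphi\in\Phi(e_i)$ and $\varphi(v)=0$. Thus the nonzero vectors $\bar e_i$ span $V/Fv$ and satisfy $d_{\mathcal T}(\bar e_i)\ge m-1$. Apply induction on $m$ to $\bar a'+\mathcal T$. ∎

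The next proof uses restriction to a hyperplane, as in [12].

**Lemma 2.2.** *Suppose $3\le q\le n$. If $d(x)\ge q-1$ for all $x$ outside a proper subspace $Y$ of $V$, then $\mathcal S$ is not tame.*

*Proof.* We may assume that $Y$ is a hyperplane. Choose a basis $f_1,\dots,f_n$ of $V^*$ with $\ker f_i\ne Y$ for every $i$.

Suppose that $f_i\otimes\ker f_i\subseteq\mathcal S$ for every $i$. In the dual basis, $\mathcal S$ then contains all matrices with zero diagonal. One of them is the companion matrix of $t^{n-q}(t^q-t)$, so $\mathcal S$ is not tame.

Otherwise there is an $f=f_i$ such that $Y'=\{x\in H:f\otimes x\in\mathcal S\}$ is a proper subspace of $H=\ker f$. Put
$$\mathcal T=\{u|_H:u\in\mathcal S,\ \operatorname{im}u\subseteq H\}.$$
For $x\in H\setminus(Y\cup Y')$, restriction to $H$ is injective on $\Phi(x)$, so $d_{\mathcal T}(x)\ge q-1$. These vectors span $H$, because a vector space over a field with $q\ge3$ is not a union of three proper subspaces.

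By Lemma 2.1, some member of $\mathcal T$ has every element of $F^\times$ as an eigenvalue. The corresponding $u\in\mathcal S$ has image in $H$, so it also has the eigenvalue $0$. ∎

**Lemma 2.3.** *Let $q\ge3$, let $\mathcal S$ be tame, and suppose that $d_0:=\min_{x\ne0}d(x)\ge1$.*

*(a) The minimal vectors span $V$.*

*(b) If $x$ is minimal, $\varphi\in\Phi(x)$ and $\varphi(x)=0$, then $\varphi\otimes(V/Fx)\subseteq\mathcal S/x$.*

*Proof.* Fix a minimal vector $x$. For $y\notin Fx$, put
$$W=Fx+Fy,\qquad\mathcal U=\mathcal S\cap\operatorname{Hom}(V,W),\qquad h=\dim\mathcal U.$$
Write each $u\in\mathcal U$ as $u=A(u)\otimes y+B(u)\otimes x$. This defines linear maps $A,B:\mathcal U\to V^*$. For $z=\alpha x+\beta y\ne0$, we have
$$\ker(\alpha A-\beta B)=\Phi(z)\otimes z.$$

Let $r$ be the rank of $sA-tB$ over the rational function field $F(s,t)$, and put $\delta=h-r$. Then $d(z)\ge\delta$ for all nonzero $z\in W$. Call $W$ *good* if $d(z)=\delta$ for some $z\in W\setminus Fx$.

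*Suppose that $W$ is good,* and take such a $z$. Then $d_0\le d(z)=\delta\le d(x)=d_0$. So $z$ is minimal and $\operatorname{rank}A=r$.

It follows, by the argument of Flanders [3], that $B(\ker A)\subseteq\operatorname{im}A$. Indeed, suppose that $Au_0=0$ and $Bu_0\notin\operatorname{im}A$. Choose $u_1,\dots,u_r$ with $Au_1,\dots,Au_r$ independent. The $r+1$ vectors
$$Bu_0,\ (A-tB)u_1,\ \dots,\ (A-tB)u_r$$
are independent at $t=0$, hence over $F(t)$. They all lie in the image of $A-tB$, which has rank $r$. This is a contradiction.

Since $B(\ker A)=\Phi(x)$, for every $\varphi\in\Phi(x)$ there is a form $\psi$ with $\varphi\otimes y+\psi\otimes x\in\mathcal S$. If $\varphi(x)=0$, this operator leaves $Fx$ invariant, so $\varphi\otimes\bar y\in\mathcal S/x$.

*Suppose that $W$ is not good.* Choose a basis of $\mathcal U$ containing a nonzero $u_0\in\ker A$. The corresponding column of $sA-tB$ is $-tB(u_0)$, which is nonzero. So there is a nonzero $r\times r$ minor $\Delta(s,t)$ that uses this column. It is homogeneous of degree $r$, and it has the following divisors.

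- It is divisible by $t$, because of the chosen column.
- It is divisible by $t^{d_0-\delta}$, because $\operatorname{rank}A=r-(d_0-\delta)$.
- It is divisible by $s-\alpha t$ for every $\alpha\in F$, because $d(\alpha x+y)>\delta$.

Therefore $F$ is finite and $r\ge q+\max(1,d_0-\delta)$. In particular,
$$n\ge r\ge q+1,\qquad h=r+\delta\ge q+d_0.$$
The members of $\mathcal U$ leaving $Fx$ invariant form a subspace of codimension at most $1$. Passing to $V/Fx$ has a kernel of dimension $d_0$ on this subspace, and produces operators with image in $F\bar y$. Hence
$$d_{\mathcal S/x}(\bar y)\ge h-1-d_0\ge q-1.$$

Finally, let $Y$ be the sum of $Fx$ and all the good planes. If $Y\ne V$, then $\dim(V/Fx)\ge q$ and $d_{\mathcal S/x}\ge q-1$ outside $Y/Fx$. By Lemma 2.2, this contradicts the tameness of $\mathcal S/x$. So $Y=V$, and both assertions follow from the good case. ∎

## 3. A flag theorem

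Call a monic polynomial in $F[t]$ of degree $m\ge1$ *admissible* if its coefficient of $t^{m-1}$ is zero and it has a root in $F$. The only admissible polynomial of degree $1$ is $t$.

**Theorem 3.1.** *Let $q\ge3$ and let $\mathcal S\subseteq\operatorname{End}(V)$ be tame. There are a basis of $V$ and positive integers $m_1,\dots,m_\ell$ with sum $n$ such that:*

*(i) in this basis, $\dim(\mathcal S\cap\mathrm{NT}_n)\le\sum_j\binom{m_j}2$;*

*(ii) whenever $g_j$ is admissible of degree $m_j$ for each $j$, the product $g_1\cdots g_\ell$ is the characteristic polynomial of a member of $\mathcal S$.*

*Proof.* We use induction on $n$, the statement being empty for $n=0$. Replacing $\mathcal S$ by its trace-zero subspace does not change $\mathcal S\cap\mathrm{NT}_n$ in any basis. So we may assume that every member of $\mathcal S$ has trace zero.

**Step 1: construction of the first block.** We choose independent vectors $e_1,e_2,\dots$ and put $V_i=\operatorname{span}(e_1,\dots,e_i)$. Let $\mathcal S_i$ be the space induced on $V/V_i$ by the members of $\mathcal S$ that leave each of $V_1,\dots,V_i$ invariant. Thus $\mathcal S_0=\mathcal S$ and $\mathcal S_i=\mathcal S_{i-1}/\bar e_i$, and all these spaces are tame. Each $\bar e_i$ will be minimal for $\mathcal S_{i-1}$.

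Start with any minimal vector $e_1$. Having chosen $e_i$, put
$$\Psi_i=\{\varphi\in V^*:\varphi(V_i)=0,\ \varphi\otimes\bar e_i\in\mathcal S_{i-1}\}.$$
If $\Psi_i=0$, stop and put $m=i$. Otherwise Lemma 2.3(b) gives
$$\Psi_i\otimes(V/V_i)\subseteq\mathcal S_i.\tag{3.1}$$
In particular, $d_{\mathcal S_i}\ge1$ everywhere. By Lemma 2.3(a), we can choose a minimal vector $\bar e_{i+1}$ for $\mathcal S_i$ and a form $\psi_i\in\Psi_i$ with $\psi_i(e_{i+1})=1$.

The process stops at some $m\le n$. By (3.1), $\Psi_{i+1}$ contains every form in $\Psi_i$ that vanishes at $e_{i+1}$. So $\dim\Psi_{i+1}\ge\dim\Psi_i-1$, and therefore
$$\dim\Psi_i\le m-i\qquad(1\le i\le m).\tag{3.2}$$

**Step 2: a dimension estimate.** Put
$$\mathcal P=\{u\in\mathcal S:uV_i\subseteq V_{i-1}\text{ for }1\le i\le m\},\qquad\mathcal N_i=\{u\in\mathcal P:\operatorname{im}u\subseteq V_i\}.$$
A member of $\mathcal N_i$ induces on $V/V_{i-1}$ an operator $\varphi\otimes\bar e_i$ with $\varphi\in\Psi_i$. This operator is zero exactly for the members of $\mathcal N_{i-1}$. By (3.2),
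$$\dim\mathcal N_m\le\sum_{i=1}^m\dim\Psi_i\le\binom m2.\tag{3.3}$$

**Step 3: prescribing a polynomial on the first block.** Let $u\in\mathcal P$, and let $g$ be admissible of degree $m$. We claim that there is $w\in\mathcal S$ with image in $V_m$ such that $(u+w)|_{V_m}$ has characteristic polynomial $g$. For $m=1$, take $w=0$. Assume $m\ge2$.

For $2\le i<m$, both $\psi_{i-1}\otimes\bar e_i$ and $\psi_i\otimes\bar e_i$ belong to $\mathcal S_{i-1}$. Lift them to members of $\mathcal S$ leaving $V_1,\dots,V_{i-1}$ invariant. These lifts have image in $V_i$. On $V_m$ they are upper triangular, with zero rows below row $i$. Their entries in positions $(i,i)$ and $(i,i+1)$ are $(1,*)$ and $(0,1)$, respectively.

Add suitable multiples of these lifts to $u$, successively for $i=m-1,\dots,2$. We obtain an operator $u'$ that leaves $V_1$ and $V_m$ invariant and induces on $V_m/V_1$ a strictly upper triangular matrix $N$ with all superdiagonal entries equal to $1$.

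Since $\psi_1(e_2)=1$, the forms $\psi_1,\psi_1N,\dots,\psi_1N^{m-2}$ are a basis of $(V_m/V_1)^*$. For $y\in V_m/V_1$, formula (2.1) gives
$$\chi_{N+\psi_1\otimes y}(t)=t^{m-1}-\sum_{j=0}^{m-2}\psi_1(N^jy)\,t^{m-2-j}.$$
Take a root $\lambda\in F$ of $g$, and choose $y$ so that this polynomial is $g(t)/(t-\lambda)$. By (3.1), $\psi_1\otimes y$ lifts to a member of $\mathcal S$ that leaves $V_1$ invariant and has image in $V_m$. Add this lift to $u'$.

Every operator that we added to $u$ has trace zero and image in $V_m$. So the resulting operator has trace zero on $V_m$. Its eigenvalue on $V_1$ must therefore be $\lambda$, which proves the claim.

**Step 4: induction.** Let $\mathcal S'$ be the tame space induced by $\mathcal P$ on $V/V_m$. By induction it has a suitable basis and integers $m_2,\dots,m_\ell$. Lift that basis, append it to $e_1,\dots,e_m$, and put $m_1=m$.

The natural map $\mathcal S\cap\mathrm{NT}_n\to\mathcal S'\cap\mathrm{NT}_{n-m}$ has kernel $\mathcal N_m$, so (3.3) gives (i). For (ii), choose $u\in\mathcal P$ whose induced operator on $V/V_m$ has characteristic polynomial $g_2\cdots g_\ell$. Then apply Step 3 with $g=g_1$, which does not change the induced operator. ∎

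## 4. Proofs of Theorems 1.1 and 1.2

Throughout this section, $q\ge3$. Define $E_0\subseteq E$ as follows. In characteristic other than $2$, put $E_0=\varnothing$. In characteristic $2$, put $E_0=\{2\}$ if $L$ is infinite, and $E_0=\{2,q-2\}$ if $L$ is finite.

The finite-field part of the next lemma also follows from the subset-sum formulas of Li and Wan [6].

**Lemma 4.1.** *Consider monic polynomials in $F[t]$ of degree $m$ whose coefficient of $t^{m-1}$ is zero.*

*(a) For $2\le m<|L|$, one of them has $m$ distinct nonzero roots in $L$ if and only if $m\notin E$.*

*(b) For $2\le m\le|L|$, one of them has $m$ distinct roots in $L$ if and only if $m\notin E_0$.*

*When such a polynomial exists, it can be chosen admissible.*

*Proof.* First let $L=F$. Part (a) asks for an $m$-element subset of $F^\times$ with sum zero. Size $1$ is impossible, and so is size $2$ in characteristic $2$. If $F$ is finite, its nonzero elements sum to zero. So size $q-1$ is possible, and complementation exchanges the sizes $m$ and $q-1-m$. This excludes every size in $E$.

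In characteristic other than $2$, pairs $\{a,-a\}$ give all even sizes. For odd $m$ with $3\le m\le q-4$, choose $b\notin\{0,1,-1,-2,-1/2\}$. Take the triple $\{1,b,-1-b\}$ together with $(m-3)/2$ pairs disjoint from it.

In characteristic $2$, let $3\le m\le q-4$. By complementation we may assume $m<q/2$. Let $H$ be an additive subgroup of index $2$. Choose $m-2$ nonzero elements of $H$ with nonzero sum $c$. If a first choice has sum zero, exchange one element for an unused one. Now adjoin $a$ and $a+c$, where $a\notin H$. This proves (a).

A zero-sum $m$-subset of $F$ exists exactly when $F^\times$ has a zero-sum subset of size $m$ or $m-1$. This gives (b).

If $F$ is infinite, the same polynomials work for $L=\bar F$. If $F$ is finite and $L=\bar F$, use $t^2-1$ for $m=2$ in odd characteristic. For $m\ge3$, let $\alpha$ generate a normal basis of $\mathbb F_{q^{m-1}}$ over $F$. It has degree $m-1$ and nonzero trace $\tau$, so its minimal polynomial times $t+\tau$ works. In characteristic $2$, a polynomial $t^2+c$ has only one root in $\bar F$. ∎

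**The lower bounds.** The quantity $\dim\mathcal A-\binom m2$, for $\mathcal A\subseteq\mathrm M_m$, is additive under joints. Its values on $\mathrm{NT}_m$, $\mathrm M_m$ and $\mathfrak{sl}_m$ are $0$, $\binom{m+1}2$ and $\binom{m+1}2-1$.

By Lemma 4.1, a member of $\mathfrak{sl}_m$ has at most $m-1$ nonzero eigenvalues in $L$ if $m\in E$. It has at most $m-1$ eigenvalues in $L$ if $m\in E_0$. Adding a scalar matrix does not change the number of eigenvalues. These facts verify every example in Theorem 1.1. For the three cases of Theorem 1.2, use, respectively,
$$\mathfrak{sl}_{k+1}\vee\mathrm{NT}_{n-k-1},\qquad\mathfrak{sl}_k\vee\mathfrak{sl}_2\vee\mathrm{NT}_{n-k-2},\qquad\mathrm M_k\vee\mathrm{NT}_{n-k}.$$

**Counting blocks.** Let $m_1,\dots,m_\ell$ be positive integers with sum $n$. An *admissible product* is a polynomial $g_1\cdots g_\ell$ with each $g_j$ admissible of degree $m_j$. Renumber so that $m_1,\dots,m_r\ge2$ and the remaining $m_j$ equal $1$. Put
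$$s_j=m_j-1,\qquad s=\sum_js_j,\qquad\sigma=\sum_{i<j}s_is_j,\qquad T=\sum_j\binom{m_j}2.$$
Then
$$T=\binom{s+1}2-\sigma=\binom s2+(s-\sigma).\tag{4.1}$$

We use two observations.

**(P1)** Any $s_j$ elements of $F$ occur among the roots of an admissible polynomial of degree $m_j$. Indeed, we can choose the last root to make the sum zero.

**(P2)** If $r\ge2$, then $s-\sigma\le0$, except when $r=2$ and $2\in\{m_1,m_2\}$, in which case $s-\sigma=1$. For $r=2$ this follows from $s-\sigma=1-(s_1-1)(s_2-1)$. For $r\ge3$ it follows from $\sigma\ge s_1s_2+s_2s_3+\dots+s_rs_1\ge s$.

**Lemma 4.2.** *Let $0\le k<\min(n,q-1)$. If every admissible product has at most $k$ nonzero roots in $L$, then $T\le\binom k2+\varepsilon^\star(n,k)$.*

*Proof.* Since $|F^\times|\ge k+1$, (P1) gives $s\le k$. If $s<k$ or $s=0$, then $T\le\binom k2$ by (4.1).

Suppose $s=k\ge1$. Then $m_1,\dots,m_r\in E$. Otherwise Lemma 4.1(a) supplies $s_j+1$ distinct nonzero roots in one factor, and (P1) supplies $k-s_j$ further ones in the other factors.

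If $r=1$, then $k+1\in E$ and $T=\binom k2+k$. If $r\ge2$, then (P2) gives $T\le\binom k2$ unless $r=2$ and the two sizes are $2$ and $k$. In that case $T=\binom k2+1$. Moreover $k\in E$, $n\ge k+2$, and $2\in E$ forces characteristic $2$. So $\varepsilon^\star(n,k)\ge1$. ∎

**The upper bounds.** Let $\mathcal S$ satisfy the eigenvalue condition of Theorem 1.1 or Theorem 1.2. The restriction on $k$ makes $\mathcal S$ tame. Take the basis and the integers $m_j$ from Theorem 3.1.

Let $\Lambda\subseteq F^n$ be the space of diagonals of the upper triangular members of $\mathcal S$. Then $\dim\Lambda\le k$. Otherwise $\Lambda$ would project onto some $k+1$ coordinates. We could give those coordinates distinct values, and distinct nonzero values in the setting of Theorem 1.2. Consequently
$$\dim\mathcal S\le\binom n2+\dim\Lambda+\dim(\mathcal S\cap\mathrm{NT}_n)\le\binom n2+k+T.\tag{4.2}$$
Every admissible product is the characteristic polynomial of a member of $\mathcal S$. So (4.2) and Lemma 4.2 prove Theorem 1.2.

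For Theorem 1.1, it suffices by (4.2) to show that
$$T-\binom{k-1}2\le\varepsilon.\tag{4.3}$$

Suppose first that some $m_j$ equals $1$. Its factor is $t$. After this factor is deleted, every admissible product has at most $k-1$ nonzero roots in $L$. Lemma 4.2 bounds the left side of (4.3) by $\varepsilon^\star(n-1,k-1)$, which is covered by rows 1–3.

Now suppose that every $m_j\ge2$, so that $n=s+r$. Since $q\ge k+1$, (P1) gives $s\le k$. If $s\le k-2$, then $T\le\binom{k-1}2$. Two cases remain.

*Case $s=k-1$.* Since $n>k$, we have $r\ge2$. By (4.1) and (P2), the left side of (4.3) is at most $0$, unless $r=2$ and one size is $2$. In that event it equals $1$, and $n=k+1$.

In characteristic $2$, this is row 4. In any other characteristic it cannot occur. Indeed, since $n\le q$, there is an $n$-element set $X=-X\subseteq F$ containing $\pm1$. The zero-sum sets $\{1,-1\}$ and $X\setminus\{1,-1\}$ would give an admissible product with $k+1$ roots.

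*Case $s=k$.* Every $m_j$ belongs to $E_0$, since otherwise Lemma 4.1(b) and (P1) give $k+1$ roots. So the characteristic is $2$. The right side of (4.2) is now exactly the dimension of $\mathfrak{sl}_{m_1}\vee\dots\vee\mathfrak{sl}_{m_r}$.

If every $m_j$ equals $2$, then $n=2k$ and the left side of (4.3) is $k-\binom{k-1}2$. This is negative for $k\ge5$, and is covered by row 5 for $k\le4$.

Otherwise $L=\mathbb F_q$ with $q\ge8$, and some size is $q-2$. Since $s\le q-1$, there is exactly one such size, and there are at most two sizes equal to $2$. These three possibilities are rows 6–8.

This proves Theorem 1.1. ∎

## 5. The field with two elements

### A trilinear identity

The next proposition holds over every field. Over $\mathbb C$, the subspaces of a semisimple Lie algebra on which the invariant alternating trilinear form vanishes were studied by Hivert [5]. We need characteristic $2$, and give a direct proof.

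**Proposition 5.1.** *Suppose that a linear subspace $\mathcal S\subseteq\mathrm M_n(F)$ satisfies*
$$\operatorname{tr}(ABC)=\operatorname{tr}(ACB)\qquad\text{for all }A,B,C\in\mathcal S.\tag{5.1}$$
*Then $\dim\mathcal S\le\binom{n+1}2$. If equality holds, then $\mathcal S$ is similar to a joint of spaces $\mathrm{Sym}_{n_i}P_i$, with each $P_i$ symmetric and invertible.*

*Proof.* We use induction on $n$, for all fields at once, the case $n=0$ being empty. By multilinearity, $\bar{\mathcal S}=\mathcal S\otimes_F\bar F$ satisfies (5.1). So does each $\bar{\mathcal S}/x$, because operators on a line commute. If $d_{\bar{\mathcal S}}(x)=0$ for some $x\ne0$, then (2.2) and induction give
$$\dim\mathcal S\le n-1+\binom n2<\binom{n+1}2.$$

Assume instead that $d_{\bar{\mathcal S}}(x)\ge1$ for every nonzero $x\in\bar F^n$. The condition $\varphi\otimes x\in\bar{\mathcal S}$ is a linear system in $\varphi$ whose $n\times n$ minors vanish identically in $x$. Solve it over the field of rational functions and clear denominators. This gives a nonzero polynomial map $x\mapsto\varphi_x$ with $\varphi_x\otimes x\in\bar{\mathcal S}$. Identity (5.1) yields
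$$\varphi_x(y)\varphi_y(z)\varphi_z(x)=\varphi_x(z)\varphi_z(y)\varphi_y(x).$$

Fix $z$ so that the Zariski open set $\Omega=\{x:\varphi_x(z)\varphi_z(x)\ne0\}$ is nonempty. For $x\in\Omega$, put
$$\beta_x=\frac{\varphi_z(x)}{\varphi_x(z)}\,\varphi_x.$$
Then $\beta_x(y)=\beta_y(x)$ for $x,y\in\Omega$. Letting $y$ run through a basis contained in $\Omega$ shows that $x\mapsto\beta_x$ is the restriction of a linear map. Thus $\beta_x=x^TP$ for some nonzero symmetric matrix $P$.

By density, $xx^TP\in\bar{\mathcal S}$ for every $x$. The matrices $xx^T$ span the symmetric matrices in every characteristic, so $\mathrm{Sym}_n(\bar F)P\subseteq\bar{\mathcal S}$. These are linear conditions on $P$ defined over $F$. Hence there is also a nonzero symmetric matrix $P$ over $F$ with $\mathrm{Sym}_nP\subseteq\mathcal S$.

For invertible $Q$, we have
$$Q^{-1}(\mathrm{Sym}_nP)Q=\mathrm{Sym}_n\,Q^TPQ.\tag{5.2}$$
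So we may assume that $P=0_{n-m}\oplus R$, with $R$ symmetric and invertible of size $m\ge1$. Then
$$\{0_{n-m}\}\vee\mathrm{Sym}_mR=\mathrm{Sym}_nP\subseteq\mathcal S.$$

In particular, $\mathcal S$ contains $\Pi=0\oplus I_m$ and every matrix $X$ supported in the upper right block. Since $[X,\Pi]=X$, identity (5.1) gives $\operatorname{tr}(AX)=0$ for all $A\in\mathcal S$. So every $A\in\mathcal S$ is block upper triangular.

Let $D$ be the lower right block of $A$. Apply (5.1) over $\bar F$ to $A$, $0\oplus xx^TR$ and $0\oplus yy^TR$. We obtain
$$(x^TRy)\,(y^TRDx-x^TRDy)=0\qquad(x,y\in\bar F^m).$$
The first factor is a nonzero polynomial, so $RD$ is symmetric. Thus $D\in R^{-1}\mathrm{Sym}_m=\mathrm{Sym}_mR$.

It follows that $\mathcal S=\mathcal S'\vee\mathrm{Sym}_mR$ for a subspace $\mathcal S'\subseteq\mathrm M_{n-m}(F)$ satisfying (5.1). Induction gives both assertions. ∎

From now on $F=\mathbb F_2$. Call a matrix *split* if all its eigenvalues lie in $\mathbb F_2$. Put $p=t^2+t+1$ and $C_0=\begin{pmatrix}0&1\\1&1\end{pmatrix}$, so that $\chi_{C_0}=p$.

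### Proof of Theorem 1.3(a)

An eigenvalue outside $\mathbb F_2$ has a distinct nonzero conjugate. So the hypothesis says that every member of $\mathcal S$ is split. Hence $\operatorname{tr}(M^3)=\operatorname{tr}M$ for all $M\in\mathcal S$.

Add this identity over the seven matrices
$$A,\ B,\ C,\ A+B,\ A+C,\ B+C,\ A+B+C.$$
Every term that omits one of the three letters occurs an even number of times. What remains is $3\operatorname{tr}(ABC)+3\operatorname{tr}(ACB)=0$, which is (5.1).

Proposition 5.1 gives the bound. It also shows that an extremal space is similar to a joint of spaces $\mathrm{Sym}_mP$. An invertible symmetric matrix over $\mathbb F_2$ is congruent to $I_m$ or, if it is alternating, to $K_m$ (Albert [1]). By (5.2), each block may be taken to be $\mathrm{Sym}_m$ or $\mathrm{Sym}_{2l}K_{2l}$.

For $m\ge2$, the first space contains the nonsplit matrix $C_0\oplus0$. The second contains $D\oplus D^T$ for every $D\in\mathrm M_l$, so it contains a nonsplit matrix if $l\ge2$. The remaining blocks are $\mathrm M_1$ and $\mathrm{Sym}_2K_2=\mathfrak{sl}_2$. Conversely, every joint of these consists of split matrices and has dimension $\binom{n+1}2$. ∎

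### Proof of Theorem 1.3(b)

The members of $\mathcal B_4$ have characteristic polynomials of the form $t^4+at^2+b$. This classical fact is proved for all fields in [13, §1.2]. So they have at most two eigenvalues, and $\dim\mathcal B_4=10$.

By (a), it remains to consider a space $\mathcal S$ with $\dim\mathcal S\ge\binom{n+1}2$ that contains a nonsplit matrix. Every nonsplit member has characteristic polynomial $p^{n/2}$, so $n$ is even.

**The case $n=4$.** A nonsplit member has two eigenvalues, each of multiplicity $2$, so $\operatorname{tr}(M^3)=\operatorname{tr}M=0$. Hence (5.1) holds as before, and $\mathcal S$ is similar to a joint of spaces $\mathrm{Sym}_m$ and $\mathrm{Sym}_{2l}K_{2l}$.

If there were several blocks, we could put a nonsplit matrix in one and zero in the others, obtaining at least three eigenvalues. The single block $\mathrm{Sym}_4$ is excluded by $C_0\oplus0$. So $\mathcal S$ is similar to $\mathcal B_4$.

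**The case $n\ge6$.** We derive a contradiction. Put $V=\mathbb F_2^n$. Any member of $\mathcal S$ with an eigenvector in $V$ is split, so (a) applies to every $\mathcal S/x$. By (2.2),
$$d(x)\ge1\quad\text{for all }x\ne0.\tag{5.3}$$
For $f\in V^*$, put $W_f=\{x\in V:f\otimes x\in\mathcal S\}$.

*Step 1. If $A\in\mathcal S$ and $\ker f$ contains no nonzero $A$-invariant subspace, then $\dim W_f\le2$.*

By (2.1), the map $x\mapsto\chi_{A+f\otimes x}$ is affine and injective. A three-dimensional subspace of $W_f$ would therefore give eight distinct characteristic polynomials whose linear span has dimension at most $4$. At least seven of them would have the form $t^a(t+1)^{n-a}$. This is impossible, because the polynomials of this form are linearly independent.

*Step 2. The space $\mathcal S$ contains a cyclic nonsplit matrix $J$.*

Apply Lemma 2.1 to the span of the rank-one members of $\mathcal S$, using (5.3). It shows that we can pass from a nonsplit member to a singular member by successively adding rank-one members. A singular member is split. So there is a nonsplit $J\in\mathcal S$ such that $J+u$ is split for some $u$ of rank one.

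For either root $\omega$ of $p$, the matrix $J+u-\omega I$ is invertible. So $\ker(J-\omega I)$ has dimension one, and $J$ is cyclic.

Thus $V\cong\mathbb F_2[t]/(p^{n/2})$, with $t$ acting as $J$. The subspace $U=p(J)V$ has codimension $2$. The operator induced by $J$ on $V/U$ has characteristic polynomial $p$, and every vector outside $U$ is a cyclic vector for $J$.

*Step 3. Each of the three nonzero forms $f$ vanishing on $U$ satisfies $\dim W_f\le2$.*

Choose $x\in\ker f\setminus U$ and a nonzero $\varphi\in\Phi(x)$. Put $A=J+\varphi\otimes x$. Since $x$ is cyclic, (2.1) gives $\chi_A\ne\chi_J$, so $A$ is split.

Suppose that $\ker f$ contains a nonzero $A$-invariant subspace. It then contains a vector $v\ne0$ with $Av=\lambda v$ for some $\lambda\in\mathbb F_2$. That is,
$$(J-\lambda I)v=\varphi(v)x.$$
Applying $f$ gives $f(Jv)=0$. If $v\notin U$, then $v$ and $Jv$ span $V/U$, contradicting $f\ne0$. So $v\in U$, and the displayed equation forces $\varphi(v)=0$. But then $Jv=\lambda v$, which is impossible. Hence Step 1 applies to $A$ and $f$.

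*Step 4. The contradiction.*

Let $\mathcal T=\{w|_U:w\in\mathcal S,\ \operatorname{im}w\subseteq U\}$. For every such $w$, the operator $J+w$ agrees with $J$ on $V/U$. It is therefore nonsplit, and hence invertible. So $J|_U+\mathcal T$ contains no singular operator. By Lemma 2.1, the vectors with $d_{\mathcal T}\ge1$ lie in a hyperplane $U'$ of $U$.

For $x\in U\setminus U'$, every form in $\Phi(x)$ vanishes on $U$. By (5.3), the three spaces $W_f\cap U$ from Step 3 cover $U\setminus U'$. Each has dimension at most $2$, so it has at most two elements outside $U'$. Therefore
$$2^{n-3}=|U\setminus U'|\le6,$$
contrary to $n\ge6$. ∎
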